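# Flux and junction queues in the slow-to-start cellular automaton with disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the slow-to-start traffic automaton of Benjamin, Johnson and Hui with maximum speed one. The automaton is not monotone, but we show that it has an exact self-duality. It follows that, for any disorder, the flux on a long highway converges to a concave fundamental diagram given by a variational formula. Weak disorder $p$ lowers the congested flux by an amount of order $p^{1/2}$ and the capacity by an amount of order $p^{1/3}$, and we find both coefficients exactly. We then add an idealized junction. Without disorder its queue is proportional to the length of the highway. With disorder, and below an explicit demand threshold, the queue stays bounded in probability.

---

Few cellular automaton models of traffic can be analyzed exactly. The Nagel–Schreckenberg model [1] is solved for maximum speed one [2]. Benjamin, Johnson and Hui (BJH) [3] added a slow-to-start rule. They derived the flux without disorder by a counting argument and approximated it with disorder by a cluster expansion. They also found in simulations that disorder shortens the queue at a junction. Car-oriented mean-field theory is not exact for their model [4], and a recent refinement of that theory is so far supported by simulation [5]. Rigorous results exist for slow-to-start models without disorder [6,7], and with perturbations whose rate vanishes as the road grows [8]. We know of none for the BJH flux at a fixed positive disorder.

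In this paper we treat the BJH model with $s_{max}=1$ rigorously. We first determine the flux on a bare highway and its behavior for weak disorder. We then prove that disorder improves a junction, by a factor that diverges with the length of the road. The longer proofs are in the Appendix.

The highway is a ring of $N$ sites with $K$ cars and $M=N-K$ holes, and $\rho_N=K/N\to\rho\in(0,1)$. Write

$$p=P_{fault},\qquad s=P_{slow},\qquad q=1-p,\qquad a=p+sq,\qquad \kappa=\frac{p}{p+s},$$

with $0<p,s<1$ unless stated otherwise. All cars are updated in parallel. A car with no hole directly ahead is *blocked*. Any other car advances one site with probability $q$, or with probability $(1-s)q$ if it was blocked on the previous step. A compact jam at any given position can be reached from every state, so the steady state is unique. Its flux $f_N$ is the mean number of moves per site and step.

Unroll the ring. Number the cars $i$ against the direction of travel and the holes $j$ along it. Let $T(i,j)$ be the step at which car $i$ passes hole $j$. This move is made from site $j-i$, and $T(i+K,j-M)=T(i,j)$. The car is blocked before this move exactly when $T(i-1,j)>T(i,j-1)$. Hence $\tau=T-i-j$ obeys

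$$\tau(i,j)=\max\{\tau(i-1,j),\tau(i,j-1)\}+\begin{cases}W&\text{if }\tau(i-1,j)>\tau(i,j-1),\\ G&\text{otherwise.}\end{cases}\tag{1}$$

The delays of different moves are independent, with $\Pr(G\ge k)=p^k$ and $\Pr(W\ge k)=ap^{k-1}$ for $k\ge1$. We call $i$ the row and $j$ the column. Let $L(n,m)$ solve (1) in the quadrant with zero values on both axes. It describes the dissolution of a compact jam.

**Theorem 1.** *The limit $\gamma(n,m)=\lim_k k^{-1}\mathbb E L(\lfloor kn\rfloor,\lfloor km\rfloor)$ exists for $n,m>0$ and extends continuously to the axes. As $N\to\infty$,*

$$f_N\to f(\rho)=\min_{n,m\ge0,\ n+m=1}\ \frac{(1-\rho)n+\rho m}{1+\gamma(n,m)}.\tag{2}$$

*In particular $f$ is concave. Every minimizer has $n,m>0$.*

For $s=0$, Eq. (1) is last-passage percolation with geometric weights. In that case the limit $\gamma$ is known to be [9]

$$\psi_p(n,m)=\frac{p(n+m)+2\sqrt{pnm}}{1-p},\tag{3}$$

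and (2) gives the exact flux of Ref. [2]. For $s>0$ we bound $f$ explicitly. Put $p'=(1+s)p$ and

$$y_0(x)=\frac{\kappa a(1-a)\,x(1-x)}{(x-a)\,[\,x-a+\kappa a(1-x)\,]},\qquad a<x<1 .$$

**Theorem 2.** *If $p'<1$, then for all $x\in(a,1)$ and $\varepsilon>0$,*

$$\min\left\{\frac{1-\rho}{1+x+\frac{p'+\varepsilon}{1-p'}},\ \frac{\rho}{1+y_0(x)+\frac{p'+p'/\varepsilon}{1-p'}}\right\}\le f(\rho)\le\max\left\{\frac{1-\rho}{1+x},\ \frac{\rho}{1+y_0(x)}\right\}.\tag{4}$$

*Let $\sigma=s(1-s)^2$, $\rho_c=1/(2+s)$ and $\eta=(2+s)\rho-1$. As $p\to0$ with $s$ and $\rho$ fixed,*

$$f(\rho)=\begin{cases}\rho-O(p),&\rho<\rho_c,\\[4pt] \dfrac1{2+s}-\dfrac{(\sigma p)^{1/3}}{(2+s)(1+s)^{2/3}}+O(p^{1/2}),&\rho=\rho_c,\\[10pt] \dfrac{1-\rho}{1+s}-\dfrac{(1-\rho)^{3/2}}{(1+s)^2}\sqrt{\dfrac{\sigma p}{\eta}}+O(p^{3/4}),&\rho>\rho_c.\end{cases}\tag{5}$$

*The capacity of the highway is*

$$\max_\rho f(\rho)=\frac1{2+s}-\frac{3}{(2+s)^2}\Big(\frac{\sigma p}{4}\Big)^{1/3}+O(p^{1/2}).\tag{6}$$

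The leading terms in (5) are the BJH formula for $s_{max}=1$. The exponent $1/3$ in (6) is due to the slow-to-start rule, since for $s=0$ the capacity is $(1-\sqrt p)/2$.

Formulas like (2) are usually proved by a monotone coupling [10]. That route is closed here, because raising $\tau(i,j-1)$ can remove a blockage and so lower $\tau(i,j)$. We use instead a duality of Siegmund's type [11], suggested by the interchangeability of queues in series [12].

Let $I=(I_1,\dots,I_n)$ be a nondecreasing integer sequence, regarded as one column of $\tau$. We build the next column from a stack. Draw independent batch sizes $W_1,\dots,W_n$ distributed as $W$, and put $A_t=W_1+\dots+W_t$. Mark each of the $A_n$ units independently with probability $\kappa$. The stack starts empty. In row $t$, remove $I_t-I_{t-1}$ units from the top, or all of them if there are fewer, and then add $W_t$ units. Define $(\Phi I)_t-I_t$ as the number of units from the lowest marked unit to the top, or zero if none is marked.

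This reproduces (1). A marked unit survives the removal exactly when the car is blocked, and the delay is then $W_t$. Otherwise the delay counts the new units from the first marked one onwards. It is at least $k\ge1$ with probability

$$\sum_{r\ge1}\kappa(1-\kappa)^{r-1}ap^{r+k-2}=p^k.$$

Number the units in order of arrival. If unit $k$ arrives in row $b$, it is on the stack at the end of row $t\ge b$ precisely when

$$I_r-I_b<A_{r-1}-k+1\qquad\text{for all } b<r\le t.\tag{7}$$

Then $(\Phi I)_t$ is the maximum of $I_t$ and the values $I_b+A_t-k+1$ of the marked units satisfying (7).

For nondecreasing sequences $I,J$ put $\langle I,J\rangle=\max_t(I_t+J_{n+1-t})$. Let $\tilde\Phi$ be the map built from the reversed batches $W_n,\dots,W_1$.

**Lemma 1 (self-duality).** *Conditionally on the batch sizes, $\langle\Phi I,J\rangle$ and $\langle I,\tilde\Phi J\rangle$ have the same distribution.*

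*Proof.* Fix an integer $h$ and put $\beta_t=h-J_{n+1-t}$, which is nondecreasing. Both variables exceed $h$ unless $I\le\beta$, so assume this inequality. Run through the pairs $(t,k)$ with $A_{t-1}\le k\le A_t$ in lexicographic order, and set

$$u=I_t-k,\qquad v=\beta_t-k.$$

Then $u\le v$. Both fall by one when a unit is added, and neither falls otherwise.

A *crossing* of the integer level $\ell$ is a run of consecutive pairs that starts with $u\ge\ell$, ends with $v<\ell$, and has $u<\ell\le v$ in between. Let $\nu$ be the total number of crossings. Each crossing begins with the addition of a unit when $u=\ell$, so different crossings begin with different units.

By (7), a unit added when $u=\ell$ stays on the stack as long as $u<\ell$. Its value in row $t$ is $\ell+A_t$, which exceeds $\beta_t$ exactly when $v<\ell$ at the end of that row. Thus $\Phi I\le\beta$ if and only if no unit that begins a crossing is marked, and

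$$\Pr(\langle\Phi I,J\rangle\le h)=(1-\kappa)^\nu.$$

For $\langle I,\tilde\Phi J\rangle$ the same construction gives the paths $h-A_n-v$ and $h-A_n-u$, traversed backwards. They have the same crossings, and hence the same $\nu$. ∎

We now add a junction. BJH use separate entry and exit sites, so their ramp disturbs the highway. We take the idealization in which the two sites coincide. Whenever a car moves from the junction site and the ramp is not empty, that car exits and the first ramp car takes its place. The highway dynamics is then unchanged. Cars join the ramp periodically at rate $\lambda$; in Ref. [3], $\lambda=1/5$. Let $Q$ be the ramp queue in the steady state and $\bar Q$ its mean.

Let $f_*(\rho)$ be the least value of $f$ on the straight segments of its graph that pass through $\rho$. If there is no such segment, put $f_*(\rho)=f(\rho)$.

**Theorem 3.** *(a) If $p=0$, $\rho>1/2$ and $\lambda<(1-\rho)/(1+s)$, then*

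$$\lim_{N\to\infty}\frac{\bar Q}{N}=\frac{\lambda\eta^2}{2(1+s)\,[1-(2+s)\lambda]}.\tag{8}$$

*(b) If $p>0$ and $\lambda<f_*(\rho)$, then*

$$\lim_{R\to\infty}\limsup_{N\to\infty}\Pr(Q>R)=0,\qquad \bar Q=o(N).$$

*(c) For every $p>0$ we have $f_*(\rho)>0$. For $\rho>\rho_c$, $f_*(\rho)\to(1-\rho)/(1+s)$ as $p\to0$.*

Thus, for every demand covered by (a), any sufficiently weak disorder removes the queue of order $N$. By (5), the cost in flux is of order $\sqrt p$. Part (a) needs $\rho>1/2$ because at lower densities the jams on a finite ring eventually dissolve.

To prove (a), note that $G=0$ and that $W$ is Bernoulli$(s)$. Call hole $j$ active in row $i$ if $\tau(i,j)>\tau(i,j-1)$. By (1), an inactive hole stays inactive. Periodicity gives $T(i,j)-T(i,j-M)\ge K>M$, so some hole is always active.

Suppose several holes are active, and take $W=1$ at one of them and $W=0$ at the others. While the chosen hole stays active, $\tau(i,j)-\tau(i,j-1)$ at the next active hole falls by one per row. So from any state one of them becomes inactive with positive probability. In the steady state exactly one hole is active.

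The junction therefore sees cycles. First $M$ cars pass at independent intervals $2+W$. Then the active hole arrives and there is a pause. By periodicity its length is $K-M$ plus a sum of $K$ copies of $W$. Apart from exponentially unlikely deviations, the pause lasts $\eta N+o(N)$ steps and the cycle lasts $(1+s)N+o(N)$ steps. The cycles have a bounded range of dependence, so such deviations do not affect the limit.

During a pause the queue grows to $\lambda\eta N+o(N)$. It then drains at rate $1/(2+s)-\lambda$, and it empties before the next pause because $\lambda<(1-\rho)/(1+s)$. Dividing the area of this triangle by the cycle length gives (8).

In conclusion, the BJH automaton with $s_{max}=1$ has a concave fundamental diagram for every disorder, and its weak-disorder corrections are given exactly by (5) and (6). The benefit of disorder at a junction is a change in the order of magnitude of the queue. We have not found $\gamma$ in closed form for $s>0$. Our proofs do not cover $s_{max}>1$, and hence the effect of a speed limit, or a ramp that disturbs the highway.

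## APPENDIX

We write $\le_{st}$ for stochastic order. The constants $c,C>0$ do not depend on $N$.

***Comparison with the compact jam.*** Solve (1) in the rectangle $1\le i\le n$, $1\le j\le m$, with given nondecreasing values on row $0$ and column $0$. Column $j$ is obtained by starting the stack with $\tau(0,j)-\tau(0,j-1)$ units, the lowest of them marked. Condition (7) is unaffected. So, with $I=\tau(\cdot,j-1)$,

$$\Phi I\le\tau(\cdot,j)\le\max\{\Phi I,\ \tau(0,j)+A\}.\tag{9}$$

**Lemma 2.** *We have $\tau(n,m)\ge_{st}\tau(0,0)+L(n,m)$ and*

$$\tau(n,m)\le_{st}\max\Big\{\max_{1\le t\le n}[\tau(t,0)+L(n+1-t,m)],\ \max_{1\le j\le m}[\tau(0,j)+L(n,m+1-j)+\xi_j]\Big\},$$

*where $\Pr(\xi_j\ge k)\le(1-\kappa)^k$. The upper bound holds for any array with nondecreasing columns that satisfy the second inequality in (9).*

*Proof.* Start from $\tau(n,m)=\langle\tau(\cdot,m),0\rangle$. Apply (9) and Lemma 1 to columns $m,m-1,\dots,1$ in turn. The second argument of the pairing becomes $L(\cdot,1),L(\cdot,2),\dots$. The first inequality in (9) gives

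$$\tau(n,m)\ge_{st}\langle\tau(\cdot,0),L(\cdot,m)\rangle\ge\tau(0,0)+L(n,m).$$

For the upper bound, the step at column $j$, with $J=L(\cdot,m-j)$, produces

$$\max\{\langle\Phi I,J\rangle,\ \tau(0,j)+\langle A,J\rangle\}.$$

The second term does not involve the marks of this column. We may therefore replace the first by $\langle I,\tilde\Phi J\rangle$ without changing the joint law.

The full height of the stack defining $\tilde\Phi J$, at the end of row $n$, is $\langle A,J\rangle-J_n$. Hence $\langle A,J\rangle=(\tilde\Phi J)_n+\xi_j$, where $\xi_j$ counts the units below the lowest marked one, or all units if none is marked. This variable has the stated tail. ∎

***The limit $\gamma$.*** We can write $W$ as $G$ plus an independent Bernoulli$(s)$ variable. Then $L(n,m)$ lies between the last-passage time with weights $G$ and that time plus $n$. It is also at most the last-passage time with weights $W$. A union bound over paths gives

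$$\Pr(L(n,n)>Rn)\le e^{-cRn}\qquad\text{for all large }R.\tag{10}$$

By Lemma 2, $L(n+n',m+m')$ dominates the sum of independent copies of $L(n,m)$ and $L(n',m')$. So $\mathbb EL$ is superadditive and $\gamma$ exists. It is concave, nondecreasing and homogeneous of degree one, it extends continuously to the axes, and $\gamma\ge\mathbb EL$.

The law of large numbers for independent blocks rules out downward deviations of $L/k$ from $\gamma$. Since the means converge, $L(\lfloor kn\rfloor,\lfloor km\rfloor)/k\to\gamma(n,m)$ in $L^1$ for $n,m>0$.

Next we show that $\gamma$ has infinite slope at both axes. At the axis $n=0$ this follows from $\psi_p\le\gamma\le\psi_p+n$. At the other axis, the union bound over paths gives $\gamma(1,0)\le\mathbb EW$. Lemma 1 shows that $L(n,2)$ dominates the maximum of two independent copies of $L(n,1)$. Each copy equals $A_n$ minus a variable of bounded mean. The central limit theorem now gives $\mathbb EL(n,2)\ge n\,\mathbb EW+c\sqrt n$ for large $n$. Thus $\gamma(1,2/n)\ge\gamma(1,0)+c/\sqrt n$.

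Define $f$ by the right side of (2), and put $x^*=(1-\rho)/f-1$ and $y^*=\rho/f-1$. Then

$$x^*n+y^*m\ge\gamma(n,m)\qquad\text{for all }n,m\ge0,\tag{11}$$

with equality at the minimizers. The infinite slopes exclude equality on an axis.

**Lemma 3.** *Suppose $xn+ym\ge\gamma(n,m)+\varepsilon(n+m)$ for all $n,m\ge0$, with $\varepsilon>0$, and put $w=\tau-xi-yj$. In a square of side $n$ with given boundary values,*

$$w(n,n)\le_{st}\max_{1\le t\le n}\max\{w(t,0),w(0,t)\}+\zeta_n .$$

*The law of $\zeta_n$ does not depend on the boundary values. For every $b>0$, $\limsup_n\mathbb Ee^{b\zeta_n/n}\le e^{-b\varepsilon}$, uniformly for bounded $x,y$.*

*Proof.* By Lemma 2 we can take

$$\zeta_n=\max_{k\le n}\max\{L(k,n)-x(k-1)-yn,\ L(n,k)-xn-y(k-1)\}+\max_j\xi_j .$$

Monotonicity of $L$ and continuity of $\gamma$ give $L\le\gamma+o(n)$ throughout the square, in probability. Also $\max_j\xi_j=O(\log n)$ in probability. Hence $\zeta_n/n\le-\varepsilon+o(1)$ in probability. The bound (10) and the tails of the $\xi_j$ supply uniform integrability. ∎

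***The flux on the ring.*** A rectangle with at most $K$ rows and $M$ columns contains no move twice. None of its periodic images meets the quadrant below and to the left of its top right corner. Its delays are therefore independent of its boundary values, and Lemmas 2 and 3 apply on the ring.

Let $\mathbb E_N$ be the steady-state average, with labels chosen so that $(0,0)$ is a typical move. Then

$$\mathbb E_N[T(n,m)-T(0,0)]=\frac{(1-\rho_N)n+\rho_Nm}{f_N}.\tag{12}$$

Indeed, shifting the labels permutes the moves, so the left side is additive in $(n,m)$. It equals $1/f_N$ at $(1,1)$ and vanishes at $(K,-M)$. By Lemma 2 it is at least $n+m+\mathbb EL(n,m)$. Letting $N\to\infty$ and then scaling up $(n,m)$ gives $\limsup f_N\le f$.

For the converse fix $0<f'<f$, and put $x=(1-\rho_N)/f'-1$ and $y=\rho_N/f'-1$. By (11), Lemma 3 applies for large $N$ with a fixed $\varepsilon>0$. Here

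$$w=T-\frac{(1-\rho_N)i+\rho_Nj}{f'}$$

is periodic. Choose an integer $d$ with $(x+y)/d\le\varepsilon/2$, and then $b$ with $2de^{-b\varepsilon/2}<1$. Finally choose a large multiple $n$ of $d$ and put $\theta=b/n$. None of these choices depends on $N$.

Since $\tau$ is nondecreasing, the maximum of $w$ over the boundary of a square exceeds its maximum over $2d$ equally spaced boundary points by at most $\varepsilon n/2$. By Lemma 3, $\mathbb Ee^{\theta w}$ at the top right corner is therefore at most its largest value at those points. At each of them $(1-\rho_N)i+\rho_Nj$ is smaller than at the corner by at least $n\min(\rho_N,1-\rho_N)$.

Start the ring in any state, with $(1,1)$ the first move from a chosen site. Iterate the last estimate until we reach moves with $|(1-\rho_N)i+\rho_Nj|\le CN$. For these, $T$ is bounded by a last-passage time over paths of length $O(N)$, so $\mathbb Ee^{\theta w}\le e^{CN}$. Consequently

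$$\mathbb E\,e^{\theta[T(k,k)-k/f']}\le e^{CN}\qquad\text{for all }k\ge1.\tag{13}$$

Since $T(k,k)/k\to1/f_N$, this gives $f_N\ge f'$. Theorem 1 follows.

***The bounds (4).*** We compare with a solvable system closely related to the generalized exclusion process of Ref. [13]. Write $W_t=B_t+U_t$ with $B_t=\min(W_t,1)$. Define $\Phi_0$ like $\Phi$, but keep only the first unit of each batch and read the stack just before that unit is added. By (7), $\Phi_0I\le\Phi I$.

The sequence $z=\Phi_0I-I$ obeys

$$z_{t+1}=(z_t+b_t-X_{t+1})^+,\qquad X_{t+1}=I_{t+1}-I_t,$$

where $b_t$ is Bernoulli$(a)$ if $z_t>0$ and Bernoulli$(\kappa a)$ if $z_t=0$.

Let the $X_t$ be independent Bernoulli$(x)$ variables with $a<x<1$. Then $z$ is a birth–death chain with stationary law

$$\pi(z)=\pi(0)\,\kappa r^z\quad(z\ge1),\qquad r=\frac{a(1-x)}{(1-a)x}.$$

Its mean is $\kappa r/[(1-r)(1-r+\kappa r)]=y_0(x)$. The input and output increments are $(0,1)$ when $z$ rises, $(1,0)$ when it falls, and equal otherwise. Time reversal of the stationary chain exchanges them. As in Burke's theorem [14], the output increments are therefore independent Bernoulli$(x)$ variables.

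Let $\tau_0(\cdot,0)$ be such a walk, with $\tau_0(1,0)=0$. Build successive columns by this recursion, each started from an independent $z_1$ with law $\pi$. Then

$$\mathbb E\tau_0(n,m)=x(n-1)+y_0(x)m.\tag{14}$$

With $\tau_0(0,j):=\tau_0(1,j)$, the columns satisfy the second inequality in (9).

Suppose the upper bound in (4) fails. Then $x>x^*$ and $y_0(x)>y^*$, so by (11) Lemma 3 applies to $\tau_0$ with $y=y_0(x)$. On both boundaries $w$ is a centered random walk, up to a constant, and its expected maximum is $o(n)$. Hence $\mathbb Ew(n,n)\le-\varepsilon n+o(n)$, contradicting (14).

For the lower bound, let $V_t=U_t+1$ if batch $t$ has a marked first unit, and $V_t=U_t$ otherwise. For $k\ge1$,

$$\Pr(V_t\ge k)=ap^{k-1}[\kappa+(1-\kappa)p]\le(1+s)p^k\le p'^{\,k}.$$

Let $H$ be the last-passage array with weights $V$, built from the same batches and marks as $\tau_0$.

For random sequences, write $I\preceq I'$ if $\langle I,J\rangle\le_{st}\langle I',J\rangle$ for every nondecreasing $J$. By Lemma 1, $\Phi$ preserves this order. We claim that

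$$L(\cdot,j)\preceq\tau_0(\cdot,j)+H(\cdot,j).\tag{15}$$

This is clear for $j=0$. For the induction step put $I=\tau_0(\cdot,j-1)$, $I'=H(\cdot,j-1)$ and

$$\hat I_t=\max_{r\le t}\,(I'_r+U_r+\dots+U_{t-1}).$$

The sequence $\hat I\ge I'$ depends on the batch sizes of column $j$ but not on its marks. Lemma 1 therefore gives

$$L(\cdot,j)\preceq\Phi(I+I')\preceq\Phi(I+\hat I).$$

It remains to bound $\Phi(I+\hat I)$ pathwise. We use

$$\hat I_{t+1}-\hat I_t\ge U_t,\qquad H(t,j)\ge\hat I_b+V_b+\dots+V_t\quad(b\le t).$$

By the first inequality, every unit except the first of its batch is removed in the following row. There are two cases at the end of row $t$.

If no marked first unit is on the stack, then

$$\Phi(I+\hat I)_t\le I_t+\hat I_t+U_t\le\tau_0(t,j)+H(t,j).$$

Otherwise the lowest marked unit is the first unit of some row $b$, and

$$\Phi(I+\hat I)_t=I_b+\hat I_b+W_b+\dots+W_t.$$

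Subtracting $\hat I_r-\hat I_b\ge U_b+\dots+U_{r-1}$ from (7) shows that this unit also survives in the stack defining $\Phi_0I$. Thus

$$\tau_0(t,j)\ge I_b+B_b+\dots+B_{t-1},\qquad H(t,j)\ge\hat I_b+1+U_b+\dots+U_t.$$

Adding these and using $B_t\le1$ proves (15).

Take $J=0$ in (15) and use (3) and (14). This gives

$$\gamma(n,m)\le xn+y_0(x)m+\psi_{p'}(n,m).$$

Since $2\sqrt{p'nm}\le\varepsilon n+p'm/\varepsilon$, substitution in (2) yields the lower bound in (4).

***Weak disorder.*** For $p\ll\delta\ll1$,

$$y_0(s+\delta)=\frac{\sigma p}{\delta^2}\,[1+O(\delta+p/\delta)].$$

With $x=s+\delta$, the two entries on the right of (4) agree when $y_0=(\eta+\rho\delta)/(1-\rho)$. We make the following choices in (4), with $C$ large. The plus sign is used in the lower bound and the minus sign in the upper bound.

* For $\rho>\rho_c$, take $\delta=\sqrt{\sigma p(1-\rho)/\eta}\pm Cp^{3/4}$ and $\varepsilon=p^{3/4}$.
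* For $\rho=\rho_c$, take $\delta=[(1+s)\sigma p]^{1/3}\pm Cp^{1/2}$ and $\varepsilon=p^{1/2}$.

In each case the first entry decides the bound, and expanding it gives (5). For $\rho<\rho_c$, fix $x\in(s,1)$ and $\varepsilon>0$ with $1+x+\varepsilon<(1-\rho)/\rho$. Then $y_0(x)=O(p)$, so $f\ge\rho-O(p)$. The bound $f\le\rho$ follows from (2).

For the capacity, equalize the two entries in each bound of (4) and take $\varepsilon=p^{1/2}$. The densities $\rho\le1/3$ may be ignored, since $f\le\rho$. We obtain

$$\frac1{\max f}=2+\min_x[x+y_0(x)]+O(p^{1/2}).$$

The minimum is $s+3(\sigma p/4)^{1/3}+O(p^{2/3})$, attained at $\delta\sim(2\sigma p)^{1/3}$. This proves (6) and completes Theorem 2.

***The junction with disorder.*** Put $\Gamma(n,m)=n+m+\gamma(n,m)$, and let $\omega$ be a minimizer in (2). The supergradients of $\Gamma$ at $\omega$ are the vectors $(1-\rho',\rho')/f(\rho')$, where $\rho'$ ranges over the densities for which $\omega$ is a minimizer. These densities form an interval containing $\rho$ on which $f$ is affine. Hence the one-sided derivative of $\Gamma$ at $\omega$, taken from the direction $-(1,1)$, is at most $1/f_*(\rho)$.

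Fix $\lambda<\lambda'<f_*(\rho)$. We can then choose $\varepsilon>0$ so that $\omega'=\omega-(\varepsilon,\varepsilon)$ has positive coordinates and

$$\Gamma(\omega)-\Gamma(\omega')<\varepsilon/\lambda'.$$

For large $k$ put $n=\lfloor k\varepsilon\rfloor$ and

$$D_1=T(\lfloor k\omega\rfloor)-T(0,0),\qquad D_2=T(\lfloor k\omega\rfloor)-T(n,n).$$

In what follows $N\to\infty$ first and then $k\to\infty$. Lemma 2 and the $L^1$ convergence of $L$ give

$$\mathbb E_N(k\Gamma(\omega)-D_1)^+=o(k),\qquad \mathbb E_N(k\Gamma(\omega')-D_2)^+=o(k).$$

By (12) and Theorem 1, $\mathbb E_ND_1=k\Gamma(\omega)+O(1)$. Hence also $\mathbb E_N(D_1-k\Gamma(\omega))^+=o(k)$. The difference $D=D_1-D_2$ is the time taken by $n$ successive cars to pass a fixed site, and we conclude that

$$\mathbb E_N(D-n/\lambda')^+=o(n).\tag{16}$$

Divide time into blocks of $n$ passages at the junction, with a uniformly random offset. Call a step *late* if it comes more than $n/\lambda'$ steps after the start of its block. A block lasts $n/f_N$ steps on average, so by (16) the fraction of late steps is $o(1)$.

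The queue is the maximum over $r$ of arrivals minus passages in the last $r$ steps. If $Q>2n+1$, some such window contains $S<\lambda r-2n$ passages. This window meets at most $S/n+2$ blocks. It therefore contains fewer than $\lambda r/\lambda'$ steps that are not late, so its late fraction exceeds $1-\lambda/\lambda'$. The maximal ergodic inequality gives

$$\Pr(Q>2n+1)\le\frac{\Pr(\text{a given step is late})}{1-\lambda/\lambda'}=o(1).$$

This is the first assertion of Theorem 3(b).

For the mean, apply (13) from the start of each window, with $\lambda<f'<f$. Markov's inequality and a sum over $r$ give $\Pr(Q>R)\le Ce^{CN-cR}$. Thus $Q/N$ is uniformly integrable. It tends to zero in probability, so $\bar Q=o(N)$.

Finally we prove (c). On a straight segment of its graph, $f$ equals one of the affine functions in (2) with $n,m>0$. Such a function is positive on all of $[0,1]$, so $f_*(\rho)>0$. By (5), the function $[f(\rho)-(1-\rho)/(1+s)]/\sqrt p$ converges on $(\rho_c,1)$ to a negative multiple of $(1-\rho)^{3/2}\eta^{-1/2}$. This limit is strictly concave, so any straight segment through $\rho$ shrinks to a point as $p\to0$. Hence $f_*(\rho)\to(1-\rho)/(1+s)$. ∎

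## References

[1] K. Nagel and M. Schreckenberg, J. Phys. I France **2**, 2221 (1992).

[2] M. Schreckenberg, A. Schadschneider, K. Nagel and N. Ito, Phys. Rev. E **51**, 2939 (1995).

[3] S. C. Benjamin, N. F. Johnson and P. M. Hui, J. Phys. A **29**, 3119 (1996).

[4] A. Schadschneider and M. Schreckenberg, Ann. Phys. (Leipzig) **509**, 541 (1997).

[5] Y. E. Dai, A. Schadschneider and M. Schreckenberg, arXiv:2608.04731 (2026).

[6] F. C. Cáceres, P. A. Ferrari and E. Pechersky, arXiv:cond-mat/0703709 (2007).

[7] P. A. Ferrari and L. T. Rolla, J. Stat. Phys. **180**, 935 (2020).

[8] S. Shneer and A. Stolyar, arXiv:1905.03860 (2019).

[9] K. Johansson, Commun. Math. Phys. **209**, 437 (2000).

[10] T. Seppäläinen, arXiv:math/9906192 (1999).

[11] D. Siegmund, Ann. Probab. **4**, 914 (1976).

[12] J. B. Martin and B. Prabhakar, arXiv:1003.3024 (2010).

[13] A. E. Derbyshev, A. M. Povolotsky and V. B. Priezzhev, Phys. Rev. E **91**, 022125 (2015).

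[14] P. J. Burke, Oper. Res. **4**, 699 (1956).
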